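\documentclass[12pt]{iopart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kb}[1]{|#1\rangle_{\beta}}
\newcommand{\ME}[3]{{}_{\beta}\langle #1|#2|#3\rangle_{\beta}}
\numberwithin{equation}{section}

\begin{document}
\title[Multivariate Meixner polynomials \& an invariant Mehler formula]{The multivariate Meixner polynomials from a Lorentz-invariant Mehler formula for oscillator states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Genest, Miki, Vinet and Zhedanov which expresses the matrix elements of $SO(d,1)$ on oscillator states in terms of the $d$-variable Meixner polynomials. The generating function and the Fourier integral of the Hermite functions contain the same quadratic exponent, with opposite signs. Using the first for the space coordinates and the second for the time coordinate gives a Mehler formula whose Lorentz invariance is seen by inspection. The weight, the polynomials and their generating function are all read off from this invariance, for every $d$ and every positive integer $\beta$. Duality, ladder relations, bispectrality and the univariate special cases are recovered as consequences.
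\end{abstract}

\section{Introduction}
This paper gives a short proof of the fact, discovered in \cite{GMVZ}, that the multivariate Meixner polynomials describe the action of the Lorentz group $SO(d,1)$ on the states of $d+1$ harmonic oscillators. The proof rests on one formula. It writes a generating series of the oscillator wavefunctions as a single integral in which only Minkowski scalar products appear.

The polynomials orthogonal on the negative binomial distribution go back to Meixner \cite{Meixner}. Their extension to $d$ variables is due to Griffiths \cite{Griffiths}, and Iliev \cite{Iliev} later found its bispectral equations and its hypergeometric expression. For $n\in\mathbb{N}^d$, with $\mathbb{N}=\{0,1,\ldots\}$, write $|n|=\sum_j n_j$, $n!=\prod_j n_j!$ and $t^n=\prod_j t_j^{n_j}$, and let $(\beta)_k=\beta(\beta+1)\cdots(\beta+k-1)$. The Meixner polynomials $R_n^{(\beta)}(x)$ attached to a $d\times d$ matrix $(u_{ij})$ are defined by
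\begin{align}
\label{Griffiths}
\Big(1-\sum_{j=1}^d t_j\Big)^{-\beta-|x|}\prod_{i=1}^d\Big(1-\sum_{j=1}^d u_{ij}t_j\Big)^{x_i}
=\sum_{n\in\mathbb{N}^d}\frac{(\beta)_{|n|}}{n!}\,R_n^{(\beta)}(x)\,t^n .
\end{align}
The relevant weight is the negative multinomial distribution
\begin{align}
\label{NegMult}
w_x^{(\beta)}=\frac{(\beta)_{|x|}}{x!}\,(1-c_1-\cdots-c_d)^{\beta}\,c^x,\qquad x\in\mathbb{N}^d .
\end{align}

Two group theoretical treatments precede the present one. That of \cite{GMVZ} is written out for $d=2$ and proceeds in stages. A system of difference equations is solved for one column of the representation matrix, and the solution is normalized. Raising relations between different values of $\beta$ then show by induction that the other columns give polynomials. These are finally identified by means of the group product. More recently, Groenevelt and Vermeulen \cite{GV} obtained the polynomials from the holomorphic discrete series of $SU(1,d)$, where \eqref{Griffiths} is simply the image of a monomial. They start from the known unitary action on a weighted Bergman space and from its orthonormal basis, and this requires $\beta\geqslant d+1$. To deduce the oscillator theorem from theirs, one would still need an intertwining operator and a separate argument for $1\leqslant\beta\leqslant d$.

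Here the group acts on wavefunctions by a linear change of variables, so that unitarity and the group law are immediate. The only special function input is the Hermite basis with its Rodrigues formula, and the only analytic step is one application of Fubini's theorem. The result then follows from a comparison of coefficients like the one in \cite{GV}. There is no difference equation to solve, no constant or phase to determine and no induction, and Bergman spaces are not needed.

The ingredients are classical. The idea that oscillator states transform under the Lorentz group like monomials with a negative power of the time variable is that of Dirac's expansors \cite{Dirac}. Lorentz transforms of Hermite functions have been computed in \cite{Rotbart,Cvitan}, among other places. The vectors $\Psi_z$ of Section 3 are coherent states \cite{Perelomov}. They occur in \cite[Section 5]{GMVZ} as transforms of the lowest state, and coherent states are also used for the Krawtchouk polynomials in \cite{GVZ}. They are summed here by the device used in the usual proof of Mehler's formula \cite[Section 6.1]{AAR}, and sums of this kind were evaluated by Carlitz \cite{Carlitz} and by Srivastava and Singhal \cite{SS}. The point of the present paper is that this sum, left as an integral, is visibly Lorentz invariant, and that the invariance suffices to prove the theorem.

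The plan is the following. Section 2 sets up the representation and states the result. The invariant Mehler formula is derived in Section 3 and the proof is completed in Section 4. The remaining sections draw consequences: duality in Section 5, ladder relations and bispectrality in Section 6, and the one-parameter subgroups and the addition formula in Section 7. Since nothing is gained by taking $d=2$, the number of variables is arbitrary throughout.

\section{Representations of $SO(d,1)$ on oscillator wavefunctions}
In this section, the representation of \cite{GMVZ} is written in coordinates and the result to be proved is stated.

\subsection{The representation}
Latin indices $i,j$ run from $1$ to $d$ and Greek indices $\mu,\nu$ from $0$ to $d$. The index $0$ is the one called $d+1$ in \cite{GMVZ}. Let $\eta=\mathrm{diag}(\eta_0,\ldots,\eta_d)=\mathrm{diag}(-1,1,\ldots,1)$ and
\begin{align*}
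[z,q]=-z_0q_0+z_1q_1+\cdots+z_dq_d .
\end{align*}
The letter $\Lambda$ denotes an orthochronous element of $SO(d,1)$. It preserves $[\,\cdot\,,\cdot\,]$ and the forward cone
\begin{align*}
\mathcal{C}=\{z\in\mathbb{R}^{d+1}:\ [z,z]<0,\ z_0>0\},
\end{align*}
and its inverse is $\wt\Lambda=\eta\Lambda^t\eta$.

The oscillators are realized on $L^2(\mathbb{R}^{d+1})$ by $a_\mu=\frac12q_\mu+\partial_\mu$ and $a_\mu^\dagger=\frac12q_\mu-\partial_\mu$. The number states of one oscillator are then the orthonormal Hermite functions
\begin{align}
\label{Rodrigues}
h_k(y)=\frac{(2\pi)^{-1/4}}{\sqrt{k!}}\;e^{y^2/4}\Big(-\frac{\mathrm{d}}{\mathrm{d}y}\Big)^k e^{-y^2/2}.
\end{align}
Fix an integer $\beta\geqslant1$. The eigenspace $\cV_\beta$ on which $\sum_j a_j^\dagger a_j-a_0^\dagger a_0=1-\beta$ has the orthonormal basis
\begin{align}
\label{Basis}
\kb{n}=h_{|n|+\beta-1}(q_0)\,h_{n_1}(q_1)\cdots h_{n_d}(q_d),\qquad n\in\mathbb{N}^d .
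\end{align}
The group acts by
\begin{align}
\label{Rep}
\big(\cF(\Lambda)\psi\big)(q)=\psi(\Lambda^{-1}q).
\end{align}
This is a representation, and it is unitary because $\det\Lambda=1$.

To compare with the definition in \cite{GMVZ}, put $b_j=a_j$ and $b_0=a_0^\dagger$, that is, $b_\mu=\frac12q_\mu+\eta_\mu\partial_\mu$. For a real antisymmetric matrix $B$, the symmetric terms cancel and
\begin{align*}
\sum_{\mu,\nu}B_{\mu\nu}\,b_\mu^\dagger b_\nu=-\sum_\nu(\eta Bq)_\nu\,\partial_\nu .
\end{align*}
The exponential of the left side is the operator used in \cite{GMVZ}. The right side is a linear vector field, whose exponential is \eqref{Rep} with $\Lambda=e^{\eta B}$. The chain rule gives $\cF(\Lambda)b_\mu\cF^\dagger(\Lambda)=\sum_\nu\wt\Lambda_{\mu\nu}b_\nu$, so the labelling by $\Lambda$ is also the same.

\subsection{The result}
Introduce the parameters
\begin{align}
\label{Param}
p_i=\frac{\Lambda_{i0}}{\Lambda_{00}},\qquad \wt p_j=-\frac{\Lambda_{0j}}{\Lambda_{00}} .
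\end{align}
The theorem of \cite{GMVZ} reads as follows. \emph{The space $\cV_\beta$ is invariant under $\cF$. If no $p_i$ vanishes, then}
\begin{align}
\label{Main}
\ME{x}{\cF(\Lambda)}{n}=W_x^{(\beta)}M_n^{(\beta)}(x),\qquad
W_x^{(\beta)}=\sqrt{\frac{(\beta)_{|x|}}{x!}}\;\Lambda_{00}^{-\beta}\,p^x,
\end{align}
\emph{where $M_0^{(\beta)}=1$ and $M_n^{(\beta)}$ is a polynomial in $x$ of total degree $|n|$. These polynomials are orthonormal for the distribution \eqref{NegMult} with $c_i=p_i^2$. If in addition no $\wt p_j$ vanishes, they are the Meixner polynomials \eqref{Griffiths} up to normalization:}
\begin{align}
\label{Ident}
M_n^{(\beta)}(x)=\sqrt{\frac{(\beta)_{|n|}}{n!}}\;\wt p^{\,n}\,R_n^{(\beta)}(x),\qquad
u_{ij}=\frac{\Lambda_{ij}\Lambda_{00}}{\Lambda_{i0}\Lambda_{0j}} .
\end{align}

\section{A Lorentz-invariant Mehler formula}
In this section, a generating series of the states \eqref{Basis} is summed in a form that displays its behaviour under \eqref{Rep}.

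\subsection{Two formulas for the Hermite functions}
Let
\begin{align*}
E(t,y)=-\tfrac14y^2+ty-\tfrac12t^2 .
\end{align*}
By \eqref{Rodrigues}, the Taylor series of $e^{-(y-t)^2/2}$ in $t$ gives
\begin{align}
\label{Space}
\sum_{k\geqslant0}\frac{t^k}{\sqrt{k!}}\,h_k(y)=(2\pi)^{-1/4}\,e^{E(t,y)},\qquad t\in\mathbb{C}.
\end{align}
Next, insert $e^{-y^2/2}=(2\pi)^{-1/2}\int_{\mathbb{R}}e^{-\ii sy-s^2/2}\,\mathrm{d}s$ in \eqref{Rodrigues}, differentiate, and replace $s$ by $sr$. This gives
\begin{align}
\label{Time}
\frac{\sqrt{k!}}{r^{k+1}}\,h_k(y)=(2\pi)^{-3/4}\int_{\mathbb{R}}(\ii s)^k\,e^{-E(\ii sr,y)}\,\mathrm{d}s,\qquad r>0 .
\end{align}
The opposite signs of $E$ in \eqref{Space} and \eqref{Time} will produce the Minkowski metric.

\subsection{Summation of the series}
For $z\in\mathcal{C}$, define
\begin{align}
\label{Coherent}
\Psi_z=\sum_{n\in\mathbb{N}^d}f_n(z)\,\kb{n},\qquad
f_n(z)=\sqrt{\frac{(\beta)_{|n|}}{n!}}\;\frac{z_1^{n_1}\cdots z_d^{n_d}}{z_0^{\beta+|n|}} .
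\end{align}
This is a vector of $\cV_\beta$, since the multinomial series gives $\sum_nf_n(z)^2=(-[z,z])^{-\beta}$.

Apply \eqref{Time} to the first factor of \eqref{Basis}, with $r=z_0$ and $k=|n|+\beta-1$. As $k!=(\beta-1)!\,(\beta)_{|n|}$, the $n$th term of $\Psi_z(q)$ becomes
\begin{align}
\label{Term}
\frac{(2\pi)^{-3/4}}{\sqrt{(\beta-1)!}}\int_{\mathbb{R}}(\ii s)^{\beta-1}\,e^{-E(\ii sz_0,q_0)}\prod_{j=1}^d\frac{(\ii sz_j)^{n_j}}{\sqrt{n_j!}}\,h_{n_j}(q_j)\,\mathrm{d}s .
\end{align}
Now sum over $n$ under the integral by means of \eqref{Space}. The total exponent is $\sum_\mu\eta_\mu E(\ii sz_\mu,q_\mu)$, and hence
\begin{align}
\label{Mehler}
\Psi_z(q)=\frac{(2\pi)^{-(d+3)/4}}{\sqrt{(\beta-1)!}}\int_{\mathbb{R}}(\ii s)^{\beta-1}
\exp\Big(-\tfrac14[q,q]+\ii s\,[z,q]+\tfrac12s^2\,[z,z]\Big)\,\mathrm{d}s .
\end{align}

To justify the exchange of sum and integral, note that the Taylor coefficients in $t$ of $e^{ty-t^2/2}$ are bounded in modulus by those of $e^{t|y|+t^2/2}$. The moduli of the integrands in \eqref{Term} therefore add up to at most
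\begin{align*}
e^{q_0^2/4}\,|s|^{\beta-1}\exp\Big(|s|\sum_j|z_jq_j|+\tfrac12s^2\,[z,z]\Big),
\end{align*}
which is integrable in $s$ because $[z,z]<0$. By Fubini's theorem, the series \eqref{Coherent} converges to the right side of \eqref{Mehler} at every $q$. Its sum in $L^2$ agrees with this pointwise sum almost everywhere.

The right side of \eqref{Mehler} depends only on $[q,q]$, $[z,q]$ and $[z,z]$. Thus $\Psi_z(\Lambda^{-1}q)=\Psi_{\Lambda z}(q)$, which is to say that
\begin{align}
\label{Cov}
\cF(\Lambda)\,\Psi_z=\Psi_{\Lambda z},\qquad z\in\mathcal{C}.
\end{align}

\section{The matrix elements as multivariate Meixner polynomials}
In this section, the assertions of Section 2.2 are obtained by taking components in \eqref{Cov}. From now on $z_0=1$. The scalar product of $\cF(\Lambda)\Psi_z$ with a fixed vector is then a power series in $z_1,\ldots,z_d$. By the Cauchy--Schwarz inequality it converges absolutely in the open unit ball, so coefficients may be compared.

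\subsection{Generating function}
A vector orthogonal to $\cV_\beta$ is orthogonal to the right side of \eqref{Cov} for all $z$, and hence to each coefficient $\cF(\Lambda)\kb{n}$ of the left side. So $\cV_\beta$ is invariant. The component of \eqref{Cov} along $\kb{x}$ is
\begin{align}
\label{Master}
\sum_{n\in\mathbb{N}^d}\ME{x}{\cF(\Lambda)}{n}\;f_n(z)=f_x(\Lambda z).
\end{align}
This determines all the matrix elements, whether or not some entries of $\Lambda$ vanish.

At $z=(1,0,\ldots,0)$, the right side of \eqref{Master} equals $W_x^{(\beta)}$. If no $p_i$ vanishes, one may divide by it and define $M_n^{(\beta)}(x)$ by \eqref{Main}. Then $M_0^{(\beta)}=1$ and
\begin{align}
\label{GenM}
\sum_{n}\sqrt{\frac{(\beta)_{|n|}}{n!}}\,M_n^{(\beta)}(x)\,z^n
=L_0^{-\beta-|x|}L_1^{x_1}\cdots L_d^{x_d},\qquad
L_\mu=1+\sum_j\frac{\Lambda_{\mu j}}{\Lambda_{\mu0}}\,z_j .
\end{align}
If no $\wt p_j$ vanishes either, put $z_j=t_j/\wt p_j$. Then $L_0=1-\sum_jt_j$ and $L_i=1-\sum_ju_{ij}t_j$, so that the product in \eqref{GenM} is the left side of \eqref{Griffiths}. This proves \eqref{Ident}.

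\subsection{Orthogonality relation and degree}
The matrix \eqref{Main} is real and unitary, so its columns are orthonormal. The relation $\Lambda_{00}^2-\sum_i\Lambda_{i0}^2=1$ means that $\Lambda_{00}^{-2}=1-\sum_ip_i^2$. Hence $(W_x^{(\beta)})^2$ is the weight \eqref{NegMult} with $c_i=p_i^2$, and
\begin{align}
\label{Ortho}
\sum_{x\in\mathbb{N}^d}w_x^{(\beta)}\,M_m^{(\beta)}(x)\,M_n^{(\beta)}(x)=\delta_{mn}.
\end{align}

In the binomial series $L_\mu^{y}=\sum_k\binom{y}{k}(L_\mu-1)^k$, the term of degree $k$ in $z$ is a polynomial of degree at most $k$ in $y$. By \eqref{GenM}, $M_n^{(\beta)}$ is thus a polynomial of degree at most $|n|$. The $M_m^{(\beta)}$ are linearly independent by \eqref{Ortho}. Counting dimensions, those with $|m|<|n|$ span all the polynomials of degree less than $|n|$, so the degree of $M_n^{(\beta)}$ is exactly $|n|$. This completes the proof of the theorem.

The reducibility of $\cV_\beta$ has played no role. It is seen from the quadratic Casimir operator, as in \cite{GMVZ}. On $\kb{0}$ this operator acts as a nonzero multiple of $\sum_j(a_j^\dagger a_0^\dagger-a_ja_0)^2$. It produces a nonzero component along $\kb{2,0,\ldots,0}$ and so is not a scalar.

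\section{Duality}
In this section and the next, all the $p_i$ and $\wt p_j$ are taken to be nonzero. Formulas \eqref{Main} and \eqref{Ident} then combine into
\begin{align}
\label{Sym}
\ME{x}{\cF(\Lambda)}{n}=\sqrt{\frac{(\beta)_{|x|}(\beta)_{|n|}}{x!\,n!}}\;\Lambda_{00}^{-\beta}\,p^x\,\wt p^{\,n}\,R_n^{(\beta)}(x).
\end{align}
Since the matrix is real and unitary, the left side is also $\ME{n}{\cF(\wt\Lambda)}{x}$. Passing from $\Lambda$ to $\wt\Lambda$ keeps $\Lambda_{00}$, exchanges $p$ with $\wt p$ and transposes $(u_{ij})$. The prefactors therefore cancel, leaving
\begin{align}
\label{Duality}
R_n^{(\beta)}(x)=\wt R_x^{(\beta)}(n),
\end{align}
where $\wt R$ denotes the polynomials attached to $\wt\Lambda$.

\section{Ladder relations and bispectrality}
In this section, the structure relations are derived by acting on \eqref{GenM} with $\partial/\partial z_j$ and $z_j$. Let $e_1,\ldots,e_d$ be the unit vectors of $\mathbb{N}^d$, and adopt the conventions
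\begin{align*}
e_0=0,\qquad x_0=-\beta-|x|,\qquad n_0=-\beta-|n| .
\end{align*}
The product in \eqref{GenM} is then $G_x^{(\beta)}=\prod_\mu L_\mu^{x_\mu}$, and it satisfies $L_\mu G_x^{(\beta+1)}=G_{x+e_\mu}^{(\beta)}$.

\subsection{Raising and lowering relations}
The identity $z=\wt\Lambda\Lambda z$ reads $z_j=\sum_\nu\eta_\nu\Lambda_{\nu j}\Lambda_{\nu0}L_\nu$. Together with the product rule, it gives
\begin{align}
\label{Ops}
\frac{\partial G_x^{(\beta)}}{\partial z_j}=\sum_\mu\frac{\Lambda_{\mu j}}{\Lambda_{\mu0}}\,x_\mu\,G_{x-e_\mu}^{(\beta+1)},\qquad
z_j\,G_x^{(\beta+1)}=\sum_\nu\eta_\nu\Lambda_{\nu j}\Lambda_{\nu0}\,G_{x+e_\nu}^{(\beta)} .
\end{align}
Taking the coefficient of $z^n$ and using $\Lambda_{0j}\Lambda_{00}=\sum_i\Lambda_{ij}\Lambda_{i0}$, one finds
\begin{subequations}
\begin{align}
\sqrt{\beta(n_j+1)}\;M_{n+e_j}^{(\beta)}(x)&=\sum_\mu\frac{\Lambda_{\mu j}}{\Lambda_{\mu0}}\,x_\mu\,M_n^{(\beta+1)}(x-e_\mu),
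\\
\sqrt{n_j/\beta}\;M_{n-e_j}^{(\beta+1)}(x)&=\sum_i\Lambda_{ij}\Lambda_{i0}\,\big[M_n^{(\beta)}(x+e_i)-M_n^{(\beta)}(x)\big].
\end{align}
\end{subequations}

\subsection{Difference equations and recurrence relations}
The two formulas \eqref{Ops}, applied in succession, compute $z_j\,\partial G_x^{(\beta)}/\partial z_j$. This operation multiplies the coefficient of $z^n$ by $n_j$, whence the difference equations
\begin{align}
\label{Diff}
n_j\,R_n^{(\beta)}(x)=\sum_{\mu,\nu}\eta_\nu\,\frac{\Lambda_{\mu j}\Lambda_{\nu j}\Lambda_{\nu0}}{\Lambda_{\mu0}}\;x_\mu\,R_n^{(\beta)}(x-e_\mu+e_\nu).
\end{align}
Writing \eqref{Diff} for $\wt\Lambda$ and using \eqref{Duality} gives the recurrence relations
\begin{align}
\label{Rec}
x_i\,R_n^{(\beta)}(x)=\sum_{\mu,\nu}\eta_\nu\,\frac{\Lambda_{i\mu}\Lambda_{i\nu}\Lambda_{0\nu}}{\Lambda_{0\mu}}\;n_\mu\,R_{n-e_\mu+e_\nu}^{(\beta)}(x).
\end{align}
In all these relations, a term whose multi-index leaves $\mathbb{N}^d$ has a zero coefficient.

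\section{One-parameter subgroups and addition formula}
In this section, \eqref{Master} is specialized to boosts and rotations in coordinate planes. The univariate Meixner and Krawtchouk polynomials are recognized from their generating functions \cite[Sections 9.10 and 9.11]{KLS}
\begin{align}
\label{UniM}
\Big(1-\frac tc\Big)^{y}(1-t)^{-\gamma-y}&=\sum_{k\geqslant0}\frac{(\gamma)_k}{k!}\,\mathsf{M}_k(y;\gamma,c)\,t^k,
\\
\label{UniK}
\Big(1-\frac{1-\rho}{\rho}\,t\Big)^{y}(1+t)^{N-y}&=\sum_{k=0}^N\binom Nk\mathsf{K}_k(y;\rho,N)\,t^k,\qquad y=0,\ldots,N.
\end{align}

\subsection{Boosts: Meixner polynomials}
Let $\Lambda$ send $(z_0,z_1)$ to $(z_0\cosh\xi+z_1\sinh\xi,\;z_0\sinh\xi+z_1\cosh\xi)$, with $\xi\neq0$, and fix the other coordinates. By \eqref{Master}, the matrix element vanishes unless $n_j=x_j$ for $j\geqslant2$. In that case, \eqref{UniM} with $t=-z_1\tanh\xi$ and $\gamma=\beta+x_2+\cdots+x_d$ gives
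\begin{align}
\label{Boost}
\ME{x}{\cF(\Lambda)}{n}=(-1)^{n_1}\sqrt{\frac{(\gamma)_{x_1}(\gamma)_{n_1}}{x_1!\,n_1!}}\;\frac{\tanh^{x_1+n_1}\xi}{\cosh^{\gamma}\xi}\;\mathsf{M}_{n_1}(x_1;\gamma,\tanh^2\xi).
\end{align}

\subsection{Rotations: Krawtchouk polynomials}
Let $\Lambda$ send $(z_1,z_2)$ to $(z_1\cos\theta+z_2\sin\theta,\;-z_1\sin\theta+z_2\cos\theta)$, with $\sin2\theta\neq0$, and fix the other coordinates. Put $N=x_1+x_2$. The matrix element now vanishes unless $n_1+n_2=N$ and $n_j=x_j$ for $j\geqslant3$. In that case, \eqref{UniK} with $t=(z_2/z_1)\tan\theta$ gives
\begin{align}
\label{Rot}
\ME{x}{\cF(\Lambda)}{n}=(-1)^{x_2}\sqrt{\binom N{x_2}\binom N{n_2}}\,\cos^N\theta\,\tan^{x_2+n_2}\theta\;\mathsf{K}_{n_2}(x_2;\sin^2\theta,N).
\end{align}

\subsection{Addition formula}
Since $\cV_\beta$ is invariant, any two orthochronous elements $\Lambda$ and $\Delta$ satisfy
\begin{align}
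\label{Add}
\ME{x}{\cF(\Lambda\Delta)}{n}=\sum_{m\in\mathbb{N}^d}\ME{x}{\cF(\Lambda)}{m}\;\ME{m}{\cF(\Delta)}{n}.
\end{align}
With \eqref{Main} inserted, this is the addition formula for the polynomials. The expressions in terms of univariate polynomials in \cite[Section 8]{GMVZ} are obtained there by substituting \eqref{Boost} and \eqref{Rot} in \eqref{Add}, and that substitution is unchanged here.

\section{Conclusion}
The interpretation of the multivariate Meixner polynomials as $SO(d,1)$ matrix elements on oscillator states has been reduced to the integral \eqref{Mehler}. This integral comes from the Taylor series and the Fourier transform of a Gaussian, and it converges because $z$ is timelike. Its Lorentz invariance, written in components, is the generating function of Griffiths. Orthogonality on the negative multinomial distribution expresses the fact that a Lorentz transformation preserves Lebesgue measure.

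\end{document}
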